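\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\KhP}{KhP}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title{The Khovanov periodicity criterion by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Borodzik--Politarczyk obstruction to periodicity of
knots and links. The difference Jones polynomials count orbits of enhanced Kauffman
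states, and the required congruences follow by exchanging the two labels of the
circles. The proof takes place on one diagram. It uses neither skein relations nor
invariance under equivariant Reidemeister moves.
\end{abstract}
\maketitle

\section{Overview}

\subsection{Statement of results}
A link in $\R^3$ is \emph{$m$-periodic} if some rotation of order $m$, about an axis
that misses the link, maps the link to itself. Lifting a generic diagram of the
quotient link gives an \emph{$m$-periodic diagram}: a diagram in $\R^2\setminus\{0\}$
invariant under the rotation by $2\pi/m$.

Periodicity imposes congruences on link polynomials. Murasugi found them for the
Alexander polynomial \cite{Mur71} and for the Jones polynomial \cite{Mur88}.
Traczyk \cite{Tra} and Przytycki \cite{Prz} compared the Jones and HOMFLYPT
polynomials of a periodic link with those of its mirror. The action of the symmetry on
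Khovanov homology was studied by Chbili \cite{Chb} over $\F_2$ and by Politarczyk
\cite{PolKh} in general, and it was used in \cite{PolJ} to sharpen Przytycki's
criterion. Borodzik and Politarczyk \cite{BP} then obtained a criterion for the
Khovanov polynomial. The aim of this paper is to simplify its proof.

We write $\KhP(K;\F)=\sum t^iq^j\dim\Kh^{i,j}(K;\F)$, and $s(K,\F)$ for the Rasmussen
invariant over $\F$. As in \cite{BP}, the \emph{width} of $\Kh(K;\F)$ is the largest
difference between two values of $i-2j$ on the pairs $(i,j)$ with
$\Kh^{i,j}(K;\F)\neq0$. It is more common to use $j-2i$ here.
Section~\ref{sec:width} shows that the theorem holds with that convention too.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]\label{thm:main}
Let $p$ be an odd prime and $K$ a $p^n$-periodic knot. Let $\F$ be $\Q$, or $\F_r$
where $r\neq p$ is a prime of maximal order in $(\Z/p^n)^\times$. Put $c=1$ for
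$\F=\F_2$ and $c=2$ for the other fields. There are
$\cP_0,\dots,\cP_n\in\Z[t^{\pm1},q^{\pm1}]$ with
\begin{equation}\label{eq:main}
\KhP(K;\F)=\cP_0+\sum_{k=1}^n(p^k-p^{k-1})\cP_k,
\end{equation}
and Laurent polynomials $\cS_{ku}(t,q)$ with non-negative integer coefficients, such
that:
\begin{enumerate}
\item $\cP_0=q^{s(K,\F)}(q+q^{-1})+\sum_{u\ge1}(1+tq^{2cu})\cS_{0u}$;
\item $\cP_k=\sum_{u\ge1}(1+tq^{2cu})\cS_{ku}$ for $1\le k\le n$;
\item for $0\le k\le n$, and with $\cP_{n+1}=0$,
\[
\cP_k(-1,q)-\cP_{k+1}(-1,q)\equiv\cP_k(-1,q^{-1})-\cP_{k+1}(-1,q^{-1})
\pmod{q^{p^{n-k}}-q^{-p^{n-k}}};
\]
\item $\cS_{ku}=0$ for $u>\frac c2w$, where $w$ is the width of $\Kh(K;\F)$.
\end{enumerate}
\end{theorem}

The substantial part is (3). In \cite{BP} it is deduced from a skein relation for the
difference Jones polynomials \cite[Theorem 3.6]{PolJ}. That relation rests on the
equivariant skein spectral sequence of \cite{PolKh}, and over $\F_r$ it must be derived
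again using a computation of restriction functors. To apply it one also needs
invariance under equivariant Reidemeister moves. The later extension to
$\mathfrak{sl}_N$-homology by Borodzik, Politarczyk and Yozgyur \cite{BPY} takes the
same route.

We replace all of this by two observations, whose proofs are the same for every field
in the theorem. First, $\cP_k(-1,q)-\cP_{k+1}(-1,q)$ is the signed, graded count of
the orbits of size $p^k$ in the set of enhanced states of a periodic diagram. Second,
exchanging the labels $1$ and $X$ permutes these orbits and negates the quantum degree
modulo $2p^{n-k}$. The remaining items follow from the same rank count as in \cite{BP},
which we apply to the ordinary Lee or Bar-Natan spectral sequence. For knots, the only
input from link homology, apart from the construction of the complex, is the
non-equivariant Theorem~\ref{thm:s}, which defines the $s$-invariant.

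The closest precursor of the orbit count is Politarczyk's state sum
\cite[Theorem 4.1]{PolJ}. It expresses the difference polynomials of a diagram through
those of its resolutions, and is used there to recover Murasugi's congruence. The same
paper exploits the fact that a rational representation of small dimension must be
trivial. Sorting states by their symmetry is also a familiar way of obtaining
congruences modulo $p$; see for instance \cite{QAI}.

Section~\ref{sec:action} describes the group action and proves the two observations.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. The last two sections
are complements: Section~\ref{sec:width} treats the other convention for the width,
and Section~\ref{sec:links} treats links. Appendix~\ref{app} recalls the one fact from
representation theory that we use.

\subsection{Example. Knot $T(2,5)$}
Draw $T(2,5)$ as the closure of the positive $2$-braid with five crossings, and take
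$p=5$, $n=1$, $\F=\Q$. We have
\[
\KhP=q^4(q+q^{-1})+(1+tq^4)(t^2q^7+t^4q^{11}).
\]
All coefficients are smaller than $4$, so $\cP_1=0$ and
$\cP_0(-1,q)=q^3+q^5+q^7-q^{15}$.

Two resolutions are invariant under the rotation. The all-$0$ resolution consists of
two concentric circles, and all four of its labellings are invariant. The all-$1$
resolution consists of five cyclically permuted circles, and only its two constant
labellings are invariant. These six enhanced states contribute
\[
(q^3+q^7)+(q^5+q^5)-(q^5+q^{15}),
\]
which is $\cP_0(-1,q)-\cP_1(-1,q)$. Exchanging the labels swaps the two terms in each
bracket. Their exponents add up to a multiple of $10$, and this is congruence (3).

\section{The group action on the Khovanov complex}\label{sec:action}

Fix $p$, $n$, $\F$ and $c$ as in Theorem~\ref{thm:main}. Let $D$ be a $p^n$-periodic
diagram of an oriented link $L$, and let $G=\langle g\rangle$ be the group of
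rotations of order $p^n$. We assume that $g$ preserves the orientation of $L$. For a
knot this is automatic, because $g$ has odd order. Then $G$ acts freely on the $n_+$
positive crossings and on the $n_-$ negative crossings of $D$.

\subsection{The complex and the action}
Let $A$ be the Frobenius algebra over $\F$, with basis $1,X$, of Lee \cite{Lee} or of
Bar-Natan \cite{BN}:
\begin{align*}
X^2&=1,&\Delta(1)&=1\otimes X+X\otimes1,&
\Delta(X)&=X\otimes X+1\otimes1&&(\F\neq\F_2),\\
X^2&=X,&\Delta(1)&=1\otimes X+X\otimes1+1\otimes1,&
\Delta(X)&=X\otimes X&&(\F=\F_2).
\end{align*}
For a set $I$ of crossings, let $D_I$ be the resolution with $1$-smoothings at $I$ and
$0$-smoothings elsewhere. Let $A_I$ be the tensor product of copies of $A$ indexed by
the circles of $D_I$. In the exterior algebra over $\F$ generated by the crossings, let
$\lambda_I$ be the line spanned by the product of the elements of $I$. The Lee or
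Bar-Natan complex is
\[
C=\bigoplus_IA_I\otimes\lambda_I,\qquad
d(a\otimes\omega)=\sum_{y\notin I}d_{I,y}(a)\otimes(y\wedge\omega)
\quad\text{for }a\otimes\omega\in A_I\otimes\lambda_I,
\]
where $d_{I,y}\colon A_I\to A_{I\cup\{y\}}$ multiplies or comultiplies at the crossing
$y$. This way of fixing the signs goes back to \cite{Kho}; see also \cite{Viro}.
Ordering the crossings turns it into the usual sign rule.

An \emph{enhanced state} $\sigma=(I,\ell)$ consists of a set $I$ of crossings and a
labelling $\ell$ of the circles of $D_I$ by $1$ and $X$. Tensoring the labels with the
product of the elements of $I$, taken in some order, gives a vector $v_\sigma$, well
defined up to sign. These vectors form a basis of $C$, which is bigraded by
\begin{equation}\label{eq:degrees}
i(\sigma)=|I|-n_-,\qquad
j(\sigma)=|I|+n_+-2n_-+|\ell^{-1}(1)|-|\ell^{-1}(X)|.
\end{equation}
The map $d$ is the sum of the Khovanov differential $\partial$, of bidegree $(1,0)$,
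and a map of bidegree $(1,2c)$.

The rotation carries $D_I$ onto $D_{gI}$, so it identifies $A_I$ with $A_{gI}$. It
also acts on the exterior algebra by permuting the generators. This defines an action
of $G$ on $C$ with $gv_\sigma=\pm v_{g\sigma}$, which preserves both degrees. The
action commutes with $d$, because $g\,d_{I,y}=d_{gI,gy}\,g$ and
$g(y\wedge\omega)=gy\wedge g\omega$.

\subsection{The Lee and Bar-Natan spectral sequence}
The complex $(C,d)$ splits according to the residue of $j$ modulo $2c$, and the
summands are filtered by the subcomplexes $F^j=\bigoplus_{a\ge0}C^{*,j+2ca}$. In the
resulting spectral sequence $(E_u,d_u)_{u\ge0}$, the differential $d_u$ has bidegree
$(1,2cu)$, and
\[
(E_0,d_0)=(C,\partial),\qquad E_1=\Kh(L;\F).
\]
For large $u$ the page $E_u$ equals $E_\infty$, the associated graded space of
$H(C,d)$. Each $F^j$ is $G$-invariant, so the pages are bigraded $\F[G]$-modules and
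the differentials are $G$-linear.

The next result is due to Lee and Rasmussen over $\Q$ \cite{Lee,Ras}. For other fields
see \cite{Tur,MTV} and \cite[Theorems 2.2 and 2.5, Proposition 2.6]{LS}.

\begin{theorem}\label{thm:s}
For any knot $K$, the space $E_\infty$ is one-dimensional in each of the two bidegrees
$(0,s(K,\F)\pm1)$, and zero in all others.
\end{theorem}

By Lemma~\ref{lem:rep}, every $\F[G]$-module is a direct sum of copies of simple
modules $V_0,\dots,V_n$, where $V_0=\F$ is trivial and $\dim V_k=p^k-p^{k-1}$ for
$k\ge1$. For a finite-dimensional bigraded $\F[G]$-module $M$, put
\[
[M]_k=\sum_{i,j}(\text{multiplicity of $V_k$ in $M^{i,j}$})\,t^iq^j.
\]
This polynomial has non-negative integer coefficients and is additive in short exact
sequences.

\begin{proposition}\label{prop:pages}
For $u\ge0$ and $0\le k\le n$ we have
$[E_u]_k=[E_{u+1}]_k+(1+tq^{2cu})[E_u/\ker d_u]_k$.
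\end{proposition}
\begin{proof}
The successive quotients of $0\subset\im d_u\subset\ker d_u\subset E_u$ are $\im d_u$,
$E_{u+1}$ and $E_u/\ker d_u$. The map $d_u$ induces an isomorphism of bidegree
$(1,2cu)$ from the last to the first.
\end{proof}

\subsection{Difference Jones polynomials as orbit counts}
The degrees \eqref{eq:degrees} are constant on each $G$-orbit $O$ of enhanced states.
For $0\le k\le n$ define
\[
N_k(q)=\sum_{O\,:\,|O|=p^k}(-1)^{i(O)}q^{j(O)}.
\]

\begin{proposition}\label{prop:orbits}
For $0\le k\le n$ we have $[C]_k(-1,q)=N_k(q)+N_{k+1}(q)+\dots+N_n(q)$.
\end{proposition}
\begin{proof}
Let $\sigma$ lie in an orbit of size $p^l$. Then $g^{p^l}v_\sigma=\pm v_\sigma$. Since
$g$ has odd order, $g^{p^l}v_\sigma=v_\sigma$. The submodule spanned by the states of
this orbit therefore has the cyclically permuted basis
$v_\sigma,gv_\sigma,\dots,g^{p^l-1}v_\sigma$. By Lemma~\ref{lem:rep} it is isomorphic
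to
\[
\F[T]/(T^{p^l}-1)\cong V_0\oplus\dots\oplus V_l.
\]
So the orbit contributes one copy of $V_k$ to $C$ if $l\ge k$, and none otherwise.
\end{proof}

\begin{proposition}\label{prop:flip}
Let $0\le k\le n$ and $m=p^{n-k}$. Then $N_k(q)\equiv N_k(q^{-1})\pmod{q^m-q^{-m}}$.
\end{proposition}
\begin{proof}
For $\sigma=(I,\ell)$, let $\bar\sigma$ be the state obtained by exchanging $1$ and $X$
on every circle. This involution of the set of enhanced states commutes with $G$, so it
permutes the orbits of size $p^k$. By \eqref{eq:degrees},
\[
i(\bar\sigma)=i(\sigma),\qquad j(\sigma)+j(\bar\sigma)=2(|I|+n_+-2n_-).
\]
If the orbit of $\sigma$ has size $p^k$, the stabilizer of $\sigma$ has order $m$. It
acts freely on $I$, on the positive crossings and on the negative crossings. Hence $m$
divides $|I|$, $n_+$ and $n_-$, and so $j(\bar\sigma)\equiv-j(\sigma)\pmod{2m}$.
Modulo $q^m-q^{-m}$ we have $q^{2m}\equiv1$, and thus
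$q^{j(\bar\sigma)}\equiv q^{-j(\sigma)}$. Multiply by $(-1)^{i(\sigma)}$ and sum over
the orbits of size $p^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Apply Section~\ref{sec:action} to a periodic diagram of $K$, and set
\[
\cP_k=[E_1]_k,\qquad\cS_{ku}=[E_u/\ker d_u]_k.
\]
Counting dimensions in $E_1=\Kh(K;\F)$ gives \eqref{eq:main}. Summing
Proposition~\ref{prop:pages} over $u\ge1$ gives
\begin{equation}\label{eq:Pk}
\cP_k=[E_\infty]_k+\sum_{u\ge1}(1+tq^{2cu})\cS_{ku}.
\end{equation}
By Theorem~\ref{thm:s}, each $E_\infty^{i,j}$ has dimension at most $1$, while
$\dim V_k\ge2$ for $k\ge1$. Hence $[E_\infty]_k=0$ for $k\ge1$, and
$[E_\infty]_0=q^{s(K,\F)}(q+q^{-1})$. This proves (1) and (2).

Proposition~\ref{prop:pages} with $u=0$ and $t=-1$ says that
$\cP_k(-1,q)=[C]_k(-1,q)$. By Proposition~\ref{prop:orbits},
\[
\cP_k(-1,q)-\cP_{k+1}(-1,q)=N_k(q),
\]
so (3) is Proposition~\ref{prop:flip}.

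Finally, suppose $\cS_{ku}\ne0$ for some $u\ge1$. Then $d_u\neq0$. Since $E_u$ is a
subquotient of $E_1$, the groups $\Kh^{i,j}$ and $\Kh^{i+1,j+2cu}$ are both non-zero
for some $(i,j)$. Therefore $w\ge4cu-1\ge2u$, so $u\le\frac c2w$. This proves (4).
\qed

\section{Theorem~\ref{thm:main} and the diagonal width}\label{sec:width}

Let $w'$ be the largest difference between two values of $j-2i$ on the pairs $(i,j)$
with $\Kh^{i,j}(L;\F)\ne0$. The next proposition shows that (4) also holds with $w'$
in place of $w$. Only $\F_2$ needs an additional argument. The operators in it are
known: they appear in \cite[proof of Proposition 2.6]{LS}, and they underlie the
splitting theorems of Shumakovitch \cite{Shu} and Wigderson \cite{Wig}; see also
\cite{KS}.

\begin{proposition}\label{prop:width}
If $u\ge1$ and $d_u\neq0$, then $w'\ge2u$.
\end{proposition}
\begin{proof}
If $c=2$, the two groups found at the end of Section~\ref{sec:proof} give
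$w'\ge4u-2\ge2u$.

Let $\F=\F_2$. The algebra automorphism $X\mapsto X+1$ of $A$ respects $\Delta$,
because $\Delta(e)=e\otimes e$ for both $e=X$ and $e=X+1$. Applying it on every circle
gives a chain map $\theta$ of $(C,d)$. Each term of $\nu=\theta+\id$ changes at least
one label from $X$ to $1$, so $\nu F^j\subset F^{j+2}$. In particular $\theta$ induces
the identity on $E_0$, and hence on every page. Choose a point of $D$ away from the
crossings, and let $\mu$ multiply by $X$ on the circle through it. This is a chain map
with $\mu F^j\subset F^{j-2}$. From $\theta\mu=(\mu+\id)\theta$ we get
$\nu\mu+\mu\nu=\theta$.

Thus $\nu$ and $\mu$ induce maps of $E_u$, of bidegrees $(0,2)$ and $(0,-2)$, which
commute with $d_u$ and satisfy $\nu\mu+\mu\nu=\id$. Take a homogeneous $a\in E_u$ with
$d_ua\neq0$. Since $d_ua=\nu d_u(\mu a)+\mu d_u(\nu a)$, one of $d_u(\mu a)$ and
$d_u(\nu a)$ is non-zero. In either case there is a pair $(i,j)$ such that $d_u$ is
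non-zero on both $E_u^{i,j}$ and $E_u^{i,j+2}$. Then $\Kh^{i,j}$ and
$\Kh^{i+1,j+2+2u}$ are non-zero, and $w'\ge2u$.
\end{proof}

\section{Periodic links}\label{sec:links}

The argument also gives the versions for links in \cite[Section 5.2]{BP}. The
equivariant Lee polynomial of that paper, with coefficients in $V_k$, is
$(\dim V_k)[E_\infty]_k$ in our notation.

\begin{theorem}\label{thm:links}
Let $p$, $\F$ and $c$ be as in Theorem~\ref{thm:main}, and let $L$ be a $p^n$-periodic
link with an invariant orientation. Then $\KhP(L;\F)$ has a decomposition
\eqref{eq:main} satisfying \eqref{eq:Pk}, \textup{(3)} and \textup{(4)}, in which the
$\cS_{ku}$ have non-negative integer coefficients. If the rotation preserves every
component of $L$, then $[E_\infty]_0$ is the Poincar\'e polynomial of $E_\infty$, and
$[E_\infty]_k=0$ for $k\ge1$.
\end{theorem}
\begin{proof}
Section~\ref{sec:proof} used that $K$ is a knot only to evaluate $[E_\infty]_k$, so
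the first assertion is already proved.

For the second, recall that $H(C,d)$ has a basis represented by cycles $x_o$, one for
each orientation $o$ of $L$ \cite{Lee,Ras,Tur,MTV}. The cycle $x_o$ labels each circle
of the $o$-oriented resolution by one of the two primitive idempotents of $A$. The
choice depends only on the direction of the circle and on the parity of the number of
circles enclosing it. A rotation preserves these data, so $gx_o=\pm x_{go}$. Suppose
$g$ preserves each component. As its order is odd, we get first $go=o$ and then
$gx_o=x_o$. Hence $G$ acts trivially on $H(C,d)$, and so on $E_\infty$.
\end{proof}

\appendix
\section{Representations of the cyclic group}\label{app}

Let $\Phi_{p^k}$ be the $p^k$-th cyclotomic polynomial. For $0\le k\le n$, put
$V_k=\F[T]/(\Phi_{p^k})$, with $g$ acting as multiplication by $T$. Then $V_0$ is the
trivial module, and $\dim V_k=p^k-p^{k-1}$ for $k\ge1$.

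\begin{lemma}\label{lem:rep}
Let $\F$ be as in Theorem~\ref{thm:main}. The modules $V_0,\dots,V_n$ are simple and
pairwise non-isomorphic, and every $\F[G]$-module is a direct sum of copies of them.
Moreover, $\F[T]/(T^{p^l}-1)\cong V_0\oplus\dots\oplus V_l$ for $0\le l\le n$.
\end{lemma}
\begin{proof}
The polynomial $T^{p^l}-1=\Phi_1\Phi_p\cdots\Phi_{p^l}$ has no repeated roots, since
$p\neq0$ in $\F$. The Chinese remainder theorem gives the last assertion.

Each $\Phi_{p^k}$ is irreducible over $\F$. For $\Q$ this is classical. For $\F_r$,
the hypothesis says that $r$ generates the cyclic group $(\Z/p^n)^\times$, and hence
its quotient $(\Z/p^k)^\times$. So the Frobenius map permutes the roots of
$\Phi_{p^k}$ transitively. Thus $\F[G]=\F[T]/(T^{p^n}-1)$ is the product of the fields
$V_0,\dots,V_n$, which gives the other assertions.
\end{proof}

\end{document}
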